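\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{ex}[thm]{Example}
\newtheorem{fact}[thm]{Fact}
\newtheorem{setting}[thm]{Setting}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathrm K}
\newcommand{\e}{\mathrm e}
\newcommand{\rr}{\mathrm r}
\newcommand{\lot}{\otimes^{\mathbf L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Semidualizing modules and minimal multiplicity}
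\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(R,\m)$ be a Cohen--Macaulay local ring with $n$ independent non-free semidualizing modules, minimally generated by $r_1,\ldots,r_n$ elements. We prove that the multiplicity of $R$ is at least $\prod_{i=1}^n(r_i+1)$, and hence at least $3^n$. When the residue field is infinite, equality holds exactly when $\m^{n+1}$ lies in a parameter ideal, and the associated graded ring of $R$ is then Cohen--Macaulay. The bound is attained by numerical semigroup rings for every choice of the $r_i$. An application to towers of flat extensions is also given.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a Cohen--Macaulay local ring with multiplicity $\e(R)$ and Cohen--Macaulay type $\rr(R)$. If $R$ is not Gorenstein, then
$$\e(R)\ge \rr(R)+1.$$
Equality holds exactly for the rings of minimal multiplicity, whose associated graded rings are Cohen--Macaulay by a theorem of Sally \cite{S}. This paper studies what these classical facts become when the canonical module $\K_R$ splits into a tensor product.

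A finitely generated $R$-module $C$ is \emph{semidualizing} if the homothety map $R\to\Hom_R(C,C)$ is bijective and $\Ext_R^{i}(C,C)=0$ for all $i>0$. The modules $R$ and $\K_R$ are the \emph{trivial} examples. Any other example $C$ yields a factorization $\K_R\cong C\otimes_R\Hom_R(C,\K_R)$ into non-free modules. Factorizations with more factors were studied by Gerko \cite{G}. We use the following terminology for them.

\begin{defn}\label{indep}
Let $C_1,\ldots,C_n$ be non-free semidualizing modules. For $I\subseteq\{1,\ldots,n\}$ we write $C_I=\bigotimes_{i\in I}C_i$, with $C_\emptyset=R$. The modules $C_1,\ldots,C_n$ are \emph{independent} if every $C_I$ is semidualizing and $\Tor_p^R(C_i,C_I)=0$ whenever $i\notin I$ and $p>0$.
\end{defn}

Only rather singular rings can carry such a family, and we ask how singular they have to be.

\begin{prob}\label{problem}
Let $r_1,\ldots,r_n\ge2$. Find the least multiplicity of a Cohen--Macaulay local ring having independent semidualizing modules with $r_1,\ldots,r_n$ minimal generators, and characterize the rings which attain it.
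\end{prob}

The following is known. Gerko \cite{G} proved that an Artinian local ring with such a family has $\m^n\ne0$, and he investigated the boundary case $\m^{n+1}=0$. The type satisfies $\rr(R)\ge r_1\cdots r_n$ (see Sather-Wagstaff \cite{SW1}), so that $\e(R)\ge r_1\cdots r_n+1\ge2^n+1$. For two factors, Goto, Takahashi, Taniguchi, and Truong \cite[Theorem 1.4]{GTTT} showed that $\e(R)>(r+1)s$, if $\dim R=1$ and $\K_R$ is the tensor product of a faithful ideal with $r\ge2$ generators and its canonical dual with $s\ge2$ generators. Celikbas, Geller, and Kobayashi \cite{CGK} classified the numerical semigroup rings of multiplicity at most $9$ that have a non-trivial semidualizing module; the first examples occur in multiplicity $9$. For related results on rings of small multiplicity, see \cite{LM}.

Our main result solves Problem \ref{problem}.

\begin{thm}\label{main}
Let $(R,\m)$ be a Cohen--Macaulay local ring of dimension $d$. Let $C_1,\ldots,C_n$ be independent semidualizing modules and set $r_i=\mu(C_i)$.
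\begin{enumerate}
\item[\rm(1)] One has
$$\e(R)\ \ge\ \rr(R)\prod_{i=1}^n\Bigl(1+\frac1{r_i}\Bigr)\ \ge\ \prod_{i=1}^n(r_i+1)\ \ge\ 3^n.$$
\item[\rm(2)] If $R/\m$ is infinite, the following conditions are equivalent.
\begin{enumerate}
\item[\rm(a)] $\e(R)=\rr(R)\prod_{i=1}^n(1+1/r_i)$.
\item[\rm(b)] $\e(R)=\prod_{i=1}^n(r_i+1)$.
\item[\rm(c)] $\m^{n+1}\subseteq Q$ for some parameter ideal $Q$ of $R$.
\item[\rm(d)] $\m^{n+1}=Q\m^n$ for every minimal reduction $Q$ of $\m$.
\end{enumerate}
When they hold, $C_1\otimes_R\cdots\otimes_RC_n$ is a canonical module of $R$, and $\gr R$ is a Cohen--Macaulay ring with Hilbert series
$$\frac{(1+r_1t)\cdots(1+r_nt)}{(1-t)^d}.$$
\item[\rm(3)] For every field $k$ and all $r_1,\ldots,r_n\ge2$, some numerical semigroup ring over $k$ has such a family and has multiplicity $\prod_{i=1}^n(r_i+1)$.
\end{enumerate}
\end{thm}

\noindent
Here $\mu(*)$ is the minimal number of generators, and $\gr(*)$ is the associated graded object for the $\m$-adic filtration. For $n=1$ and $C_1=\K_R$ we recover the facts recalled at the beginning. The ring need not be generically Gorenstein, and the proof does not use any relation between the multiplicities of $C_i$ and $R$.

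Factorizations of $\K_R$ with two or three semidualizing factors are automatically independent, which gives the following.

\begin{cor}\label{small}
Let $R$ be a Cohen--Macaulay local ring and $C$ a non-trivial semidualizing module.
\begin{enumerate}
\item[\rm(1)] One has $\e(R)\ge(\mu(C)+1)(\rr(C)+1)\ge\bigl(\sqrt{\rr(R)}+1\bigr)^2$.
\item[\rm(2)] If $C$ is totally $D$-reflexive for a non-trivial semidualizing module $D\not\cong C$, then
$$\e(R)\ge(\mu(C)+1)\Bigl(\frac{\mu(D)}{\mu(C)}+1\Bigr)(\rr(D)+1)\ge27.$$
\end{enumerate}
\end{cor}

\noindent
For a longer chain in the reflexivity order we do not prove that the successive factors are independent. Theorem \ref{main} applies to such a chain only when they are.

The next consequence does not mention semidualizing modules. The lengths of the closed fibers in a flat tower give no lower bound on the multiplicity, as $k[[t^m]]\subseteq k[[t]]$ shows. Their types do.

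\begin{cor}\label{tower}
Let $R_0\subseteq R_1\subseteq\cdots\subseteq R_n$ be Cohen--Macaulay local rings such that each $R_i$ is a finite free $R_{i-1}$-module. Suppose that the closed fiber of $R_{i-1}\to R_i$ has type $r_i\ge2$ for each $i$. Then
$$\e(R_n)\ge\rr(R_0)\prod_{i=1}^n(r_i+1).$$
\end{cor}

Section 2 collects what we need on Auslander classes. In Section 3 we prove a length inequality over Artinian rings and deduce Theorem \ref{main} (1) and Corollary \ref{small}. Section 4 treats the case of equality. Section 5 contains the proofs of Corollary \ref{tower} and Theorem \ref{main} (3), together with examples.

Throughout, $(R,\m,k)$ is a Cohen--Macaulay local ring and all modules are finitely generated. We write $\ell(X)$ for the length of $X$ and $\rr(X)$ for its type. Thus $\rr(X)=\ell(\Soc X)$ when $X$ has finite length. If $\dim R=0$, the zero ideal is the parameter ideal and the minimal reduction of $\m$.

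\section{Auslander classes}

We begin with some standard properties of semidualizing modules; see \cite{C,G,SW2}. When $\K_R$ exists, we set $X^\vee=\Hom_R(X,\K_R)$. Recall that $X$ is \emph{totally $D$-reflexive} if the map $X\to\Hom_R(\Hom_R(X,D),D)$ is bijective and $\Ext_R^i(X,D)=\Ext^i_R(\Hom_R(X,D),D)=0$ for all $i>0$.

\begin{fact}\label{fact}
Let $C$ be a semidualizing $R$-module.
\begin{enumerate}
\item $C$ is a faithful maximal Cohen--Macaulay module and $\rr(R)=\mu(C)\rr(C)$. It is free if and only if $\mu(C)=1$, and it is a canonical module if and only if $\rr(C)=1$.
\item $C$ remains semidualizing after flat local base change and after reduction modulo a parameter ideal.
\item If $\K_R$ exists, then $C^\vee\simeq\RHom_R(C,\K_R)$ is semidualizing, $\mu(C^\vee)=\rr(C)$, and the evaluation map $C\lot_RC^\vee\to\K_R$ is an isomorphism.
\item If $D$ is semidualizing and $C$ is totally $D$-reflexive, then $\Hom_R(C,D)$ is semidualizing and $C\lot_R\Hom_R(C,D)\simeq D$.
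\end{enumerate}
\end{fact}

Since $C$ is faithful, $\Hom_R(C,X)\ne0$ for every $X\ne0$. The \emph{Auslander class} $\A_C$ consists of the modules $X$ such that
$$\Tor_i^R(C,X)=0=\Ext_R^i(C,C\otimes_RX)\quad\text{for all } i>0$$
and the natural map $\eta_X:X\to\Hom_R(C,C\otimes_RX)$ is bijective. The next two lemmas are known (see \cite{HW} and \cite{G}, respectively). We include the short proofs.

\begin{lem}\label{twothree}
Let $0\to X'\to X\to X''\to0$ be exact. Suppose that $X$ and one of $X'$, $X''$ belong to $\A_C$. Then all three modules belong to $\A_C$, and the sequence stays exact under $C\otimes_R-$.
\end{lem}

\begin{proof}
If $X'\in\A_C$, then $T=\Tor_1^R(C,X'')$ is the kernel of $C\otimes_RX'\to C\otimes_RX$. Hence $\Hom_R(C,T)$ is the kernel of $X'\to X$, and so $T=0$. It follows that in both cases all higher Tor modules vanish and the tensored sequence is exact.

Apply $\Hom_R(C,-)$ to the tensored sequence. The map
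$$\Hom_R(C,C\otimes_RX)\to\Hom_R(C,C\otimes_RX'')$$
is onto. Indeed, either $\Ext^1_R(C,C\otimes_RX')=0$, or this map is identified with $X\to X''$. Therefore all three maps $\eta$ are bijective, $\Ext^1_R(C,C\otimes_RX')=0$, and
$$\Ext_R^i(C,C\otimes_RX'')\cong\Ext_R^{i+1}(C,C\otimes_RX')\quad(i>0).$$
One side of this isomorphism vanishes by hypothesis.
\end{proof}

\begin{lem}\label{inclass}
Suppose that $C$, $C'$, and $C\otimes_RC'$ are semidualizing and that $\Tor_i^R(C,C')=0$ for all $i>0$. Then $C'\in\A_C$.
\end{lem}

\begin{proof}
Let $L$ be the cone of the natural map $C'\to\RHom_R(C,C\otimes_RC')$. Applying $\RHom_R(C',-)$ to this map gives
$$\RHom_R(C',C')\to\RHom_R(C\otimes_RC',C\otimes_RC'),$$
which is compatible with the homothety maps and hence is an isomorphism. Thus $\RHom_R(C',L)=0$. If $L\neq0$, let $q$ be the least integer with $\mathrm H^q(L)\ne0$. Then $\mathrm H^q(\RHom_R(C',L))=\Hom_R(C',\mathrm H^q(L))\ne0$, a contradiction.
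\end{proof}

From now on $C_1,\ldots,C_n$ are independent semidualizing modules and $r_i=\mu(C_i)\ge2$.

\begin{defn}
For $\Lambda\subseteq\{1,\ldots,n\}$, let $\A(\Lambda)$ be the class of modules $X$ such that $C_I\otimes_RX\in\A_{C_i}$ for all $I\subseteq\Lambda$ and $i\in\Lambda\setminus I$.
\end{defn}

Every module belongs to $\A(\emptyset)$, and each $\A(\Lambda)$ is closed under finite direct sums.

\begin{lem}\label{class}
The following assertions hold.
\begin{enumerate}
\item[\rm(1)] $R\in\A(\{1,\ldots,n\})$.
\item[\rm(2)] If $X\in\A(\Lambda)$ and $j\in\Lambda$, then $X\in\A_{C_j}$, and both $X$ and $C_j\otimes_RX$ belong to $\A(\Lambda\setminus\{j\})$.
\item[\rm(3)] $\A(\Lambda)$ contains the kernels of surjections and the cokernels of injections between its members.
\end{enumerate}
\end{lem}

\begin{proof}
Assertion (1) follows from Lemma \ref{inclass}, and (2) from the definition. For (3), take a short exact sequence whose middle term and one end term lie in $\A(\Lambda)$. Suppose that it stays exact under $C_I\otimes_R-$ for some $I\subseteq\Lambda$, and let $i\in\Lambda\setminus I$. By Lemma \ref{twothree}, all three terms of the tensored sequence lie in $\A_{C_i}$, and the original sequence stays exact under $C_{I\cup\{i\}}\otimes_R-$. Induction on $|I|$ finishes the proof.
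\end{proof}

\begin{lem}\label{reduce}
Independence and the numbers $r_i$ are preserved by flat local base change and by reduction modulo a parameter ideal $Q$.
\end{lem}

\begin{proof}
By Fact \ref{fact} (2), only the vanishing of Tor needs checking, and for flat base change it is clear. Write $\overline X=X/QX$. Since all $C_I$ are maximal Cohen--Macaulay, for $i\notin I$ we have
$$\overline{C_i}\lot_{\overline R}\overline{C_I}\simeq(C_i\lot_RC_I)\lot_R\overline R\simeq\overline{C_{I\cup\{i\}}}.\qedhere$$
\end{proof}

\section{The lower bound}

The bound comes from an inequality for modules over Artinian rings, proved by removing one semidualizing module at a time. As in Gerko's proof that $\m^n\neq0$ \cite{G}, we tensor repeatedly with syzygies. In each step we compare the lengths and socles in a presentation and in its dual, following the count in the proof of \cite[Theorem 1.4]{GTTT}. We also bring in the second syzygy, which makes the unknown number of relations cancel.

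\begin{setting}\label{setting}
Let $R$ be Artinian. For $\Lambda\subseteq\{1,\ldots,n\}$ and a module $X$ we put
$$\gamma_\Lambda=\prod_{i\in\Lambda}\Bigl(1+\frac1{r_i}\Bigr),\qquad \delta_\Lambda(X)=\ell(X)-\gamma_\Lambda\,\rr(X).$$
Let $X\in\A(\Lambda)$ and $j\in\Lambda$. We write
$$\Lambda'=\Lambda\setminus\{j\},\quad C=C_j,\quad r=r_j,\quad Y=C\otimes_RX,\quad\tau=\rr(Y).$$
Let $(F,\partial)$ be a minimal free resolution of $C$, and let $b_i$ be the rank of $F_i$. Then $b_0=r$, and all $b_i$ are positive because $C$ is not free. For $i\ge1$ let $X_i$ be the image of $\partial_i\otimes X$. Let $Z$ be the image of $\Hom_R(\partial_1,Y)$. Since $X\in\A_C$, we have exact sequences
\begin{gather}
0\to X_1\to X^{\oplus r}\to Y\to0,\label{s1}\\
0\to X_{i+1}\to X^{\oplus b_i}\to X_i\to0\qquad(i\ge1),\label{s2}\\
0\to X\to Y^{\oplus r}\to Z\to0.\label{s3}
\end{gather}
By Lemma \ref{class}, the modules $X_i$ and $Z$ belong to $\A(\Lambda')$. The minimality of $F$ gives
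\begin{equation}\label{min}
X_i\subseteq\m X^{\oplus b_{i-1}}\quad\text{and}\quad Z\subseteq\m Y^{\oplus b_1}.
\end{equation}
\end{setting}

\begin{lem}\label{socles}
In Setting \ref{setting} one has
$$\rr(X)=r\tau,\quad\rr(X_1)=(r^2-1)\tau,\quad\rr(X_2)=b_1r\tau,\quad\rr(Z)=b_1\tau.$$
\end{lem}

\begin{proof}
The isomorphism $\eta_X$ identifies $\Soc X$ with $\Hom_k(C/\m C,\Soc Y)$, so $\rr(X)=r\tau$. Under this identification, the map $\Soc X^{\oplus r}\to\Soc Y$ induced by \eqref{s1} is the evaluation
$$C/\m C\otimes_k\Hom_k(C/\m C,\Soc Y)\to\Soc Y.$$
It is onto and its kernel is $\Soc X_1$, which gives the second formula.

The module $X_2$ is the kernel of $\partial_1\otimes X$. The module $Z$ is the kernel of $\Hom_R(\partial_2,Y)$, because $\Ext^1_R(C,Y)=0$. Both maps are given by matrices with entries in $\m$. Hence $\Soc X_2=\Soc X^{\oplus b_1}$ and $\Soc Z=\Soc Y^{\oplus b_1}$.
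\end{proof}

The next identity is the heart of the paper.

\begin{prop}\label{key}
In Setting \ref{setting} one has
$$(r^2-1+b_1)\,\delta_\Lambda(X)=(r+1)\,\delta_{\Lambda'}(X_1)+\delta_{\Lambda'}(X_2)+\delta_{\Lambda'}(Z).$$
If $X\ne0$ and the three terms on the right vanish, then $b_1=r^2-1$.
\end{prop}

\begin{proof}
Put $a=r^2-1$, $b=b_1$, and $\gamma=\gamma_{\Lambda'}$. Since $\rr(X)=r\tau$, we have
$$\delta_\Lambda(X)=\ell(X)-(r+1)\gamma\tau.$$
Sequence \eqref{s2} gives $b\,\ell(X)=\ell(X_1)+\ell(X_2)$. Sequences \eqref{s1} and \eqref{s3} give $\ell(X_1)=r\ell(X)-\ell(Y)$ and $\ell(Z)=r\ell(Y)-\ell(X)$, so that $a\,\ell(X)=r\ell(X_1)+\ell(Z)$. By Lemma \ref{socles} these two equalities become
\begin{align*}
b\,\delta_\Lambda(X)&=(a-b)\gamma\tau+\delta_{\Lambda'}(X_1)+\delta_{\Lambda'}(X_2),\\
a\,\delta_\Lambda(X)&=(b-a)\gamma\tau+r\,\delta_{\Lambda'}(X_1)+\delta_{\Lambda'}(Z).
\end{align*}
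Their sum is the asserted identity. If the three terms vanish, then $\delta_\Lambda(X)=0$, and the first equality reads $(a-b)\gamma\tau=0$. As $\tau>0$ for $X\ne0$, we get $a=b$.
\end{proof}

\begin{thm}\label{artin}
Let $R$ be Artinian and $X\in\A(\Lambda)$. Then $\ell(X)\ge\gamma_\Lambda\,\rr(X)$.
\end{thm}

\begin{proof}
For $\Lambda=\emptyset$ this says that $\ell(X)\ge\ell(\Soc X)$. The general case follows from Proposition \ref{key} by induction on $|\Lambda|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} \rm(1)]
By Lemma \ref{reduce} we may replace $R$ by $R[x]_{\m R[x]}$ and assume that $k$ is infinite. Let $Q$ be a minimal reduction of $\m$. Then $\e(R)=\ell(R/Q)$ and $\rr(R)=\rr(R/Q)$. By Lemmas \ref{reduce} and \ref{class} (1), Theorem \ref{artin} applies to the ring $R/Q$ with $X=R/Q$ and $\Lambda=\{1,\ldots,n\}$. This gives the first inequality. The others hold because $\rr(R)\ge\mu(C_\Lambda)=r_1\cdots r_n$ by Fact \ref{fact} (1), and $r_i\ge2$.
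\end{proof}

\begin{proof}[Proof of Corollary \ref{small}]
We may assume that $R$ is complete, so that $\K_R$ exists.

(1) By Fact \ref{fact} (1) and (3), the modules $C$ and $C^\vee$ are independent, $\mu(C^\vee)=\rr(C)$, and $\mu(C)\rr(C)=\rr(R)$. Now apply Theorem \ref{main} (1) and the inequality $\mu(C)+\rr(C)\ge2\sqrt{\rr(R)}$.

(2) Put $C_1=C$, $C_2=\Hom_R(C,D)$, and $C_3=D^\vee$. By Fact \ref{fact} these are non-free semidualizing modules with $\mu(C)$, $\mu(D)/\mu(C)$, and $\rr(D)$ generators, and
$$C_1\lot_RC_2\lot_RC_3\simeq\K_R.$$
Fix $i$, and let $L$ be the derived tensor product of the two factors other than $C_i$. The isomorphism $C_i\lot_RL\to\K_R$ is adjoint to a map $\varphi:L\to C_i^\vee$. It equals the composite of $C_i\lot_R\varphi$ with the evaluation map of Fact \ref{fact} (3), so $C_i\lot_R\varphi$ is an isomorphism. The homology of the cone of $\varphi$ is bounded below and finitely generated in each degree. By Nakayama's lemma the cone is zero. Hence $L\simeq C_i^\vee$ is a semidualizing module. It follows that $C_1,C_2,C_3$ are independent, and Theorem \ref{main} (1) applies.
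\end{proof}

\section{The case of equality}

We first decide when equality holds in Theorem \ref{artin}. Let $\fa_i$ be the ideal generated by the entries of a minimal presentation matrix of $C_i$, and put $\fa_\Lambda=\sum_{i\in\Lambda}\fa_i$.

\begin{prop}\label{equality}
Let $R$ be Artinian, $X\in\A(\Lambda)$, and $s=|\Lambda|$. Then $\delta_\Lambda(X)=0$ if and only if $\m^{s+1}X=0$. When this is the case, $(0:_X\fa_\Lambda)=\Soc X$.
\end{prop}

\begin{proof}
We use induction on $s$. For $s=0$ each of the three conditions says that $X=\Soc X$. Let $s>0$, take any $j\in\Lambda$, and adopt Setting \ref{setting}.

Suppose that $\m^{s+1}X=0$. Then $\m^{s+1}Y=0$, so by \eqref{min} the ideal $\m^s$ kills $X_1$, $X_2$, and $Z$. The induction hypothesis and Proposition \ref{key} give $\delta_\Lambda(X)=0$.

Conversely, suppose that $\delta_\Lambda(X)=0$. Proposition \ref{key} and Theorem \ref{artin} show that $\delta_{\Lambda'}(X_1)=\delta_{\Lambda'}(X_2)=0$. By induction,
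$$\m^sX_1=0\quad\text{and}\quad(0:_{X_2}\fa_{\Lambda'})=\Soc X_2.$$
Since $X_2$ is the kernel of $\partial_1\otimes X$, it contains $(0:_X\fa_j)^{\oplus b_1}$. Therefore
$$(0:_X\fa_\Lambda)^{\oplus b_1}\subseteq(0:_{X_2}\fa_{\Lambda'})=\Soc X_2,$$
which shows that $(0:_X\fa_\Lambda)=\Soc X$. On the other hand, the coordinates of the elements of $X_1\subseteq X^{\oplus r}$ generate $\fa_jX$, so $\fa_j\m^sX=0$. As $j\in\Lambda$ was arbitrary, we get $\m^sX\subseteq(0:_X\fa_\Lambda)=\Soc X$. Thus $\m^{s+1}X=0$.
\end{proof}

We next describe the $\m$-adic filtration of these modules. Let $H_X(t)$ denote the Hilbert series of $\gr X$.

\begin{prop}\label{filtration}
Let $R$ be Artinian, $0\ne X\in\A(\Lambda)$, and $s=|\Lambda|$. Suppose that $\m^{s+1}X=0$.
\begin{enumerate}
\item[\rm(1)] $\m^qX=(0:_X\m^{s+1-q})$ for $0\le q\le s+1$.
\item[\rm(2)] If $s>0$, then in Setting \ref{setting} there are exact sequences of graded $\gr R$-modules
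$$0\to(\gr X_{i+1})(-1)\to(\gr X)^{\oplus b_i}\to\gr X_i\to0\qquad(i\ge1).$$
\item[\rm(3)] $H_X(t)=\rr(X)\prod_{i\in\Lambda}(t+1/r_i)$.
\end{enumerate}
\end{prop}

\begin{proof}
The case $s=0$ is clear. Let $s>0$ and argue by induction. By \eqref{min}, every $X_i$ is a module in $\A(\Lambda')$ killed by $\m^s$. Hence
\begin{equation}\label{ind}
\m^qX_i=(0:_{X_i}\m^{s-q})\qquad(i\ge1,\ 0\le q\le s).
\end{equation}

(1) We may assume $1\le q\le s$, and only the inclusion $\supseteq$ needs proof. Let $u\in X^{\oplus b_1}$ be killed by $\m^{s+1-q}$. Since $\partial_1$ has entries in $\m$, the image of $u$ in $X_1$ is killed by $\m^{s-q}$. By \eqref{ind} this image lies in $\m^qX_1$. Thus $u=u'+v$ with $u'\in\m^qX^{\oplus b_1}$ and $v\in X_2$. Now $\m^{s+1-q}v=0$, so that
$$v\in\m^{q-1}X_2\subseteq\m^qX^{\oplus b_1}$$
by \eqref{ind} and \eqref{min}. Hence $u\in\m^qX^{\oplus b_1}$.

(2) For $1\le q\le s+1$ we have
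$$\m^{q-1}X_{i+1}\subseteq X_{i+1}\cap\m^qX^{\oplus b_i}\subseteq(0:_{X_{i+1}}\m^{s+1-q})=\m^{q-1}X_{i+1}.$$
So the filtration induced on $X_{i+1}$ in \eqref{s2} is its $\m$-adic filtration shifted by one, and the assertion follows.

(3) Propositions \ref{equality} and \ref{key}, together with Theorem \ref{artin}, give $b_1=r^2-1$. By (2), Lemma \ref{socles}, and induction,
$$b_1H_X(t)=H_{X_1}(t)+tH_{X_2}(t)=b_1\tau(1+rt)\prod_{i\in\Lambda'}(t+1/r_i).$$
It remains to note that $\tau(1+rt)=\rr(X)(t+1/r)$.
\end{proof}

To pass to positive dimension we need to know the degrees of the equations of the Artinian reduction. We get them from the Koszul property, which Gerko \cite{G} predicted for such Artinian rings.

\begin{lem}\label{quadratic}
If $R$ is Artinian and $\m^{n+1}=0$, then $G=\gr R$ is defined by quadrics.
\end{lem}

\begin{proof}
Call a module $X$ \emph{linear} if $\Tor_p^G(k,\gr X)_q=0$ for all $q>p$. Suppose that $0\ne X\in\A(\Lambda)$ is linear and $\m^{|\Lambda|+1}X=0$, where $\Lambda\ne\emptyset$. Proposition \ref{filtration} (2) gives exact sequences
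$$\Tor_p^G(k,\gr X)_q^{\oplus b_i}\to\Tor_p^G(k,\gr X_i)_q\to\Tor_{p-1}^G(k,\gr X_{i+1})_{q-1}.$$
Induction on $p$, for all $i\ge1$ at once, shows that every $X_i$ is linear. In particular $X_1$ is a linear module in $\A(\Lambda')$ killed by $\m^{|\Lambda'|+1}$. It is non-zero by Lemma \ref{socles}.

Starting from $X=R$ and repeating this step $n$ times, we reach a non-zero linear module killed by $\m$. Hence $k$ is linear. In particular $\Tor_2^G(k,k)_q=0$ for $q>2$, which means that $G$ is defined by quadrics.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} \rm(2)]
Put $\Lambda=\{1,\ldots,n\}$. The implication (b)$\Rightarrow$(a) follows from assertion (1), and (d)$\Rightarrow$(c) is clear. If (c) holds, Proposition \ref{equality} applied to $R/Q$ gives
$$\e(R)\le\ell(R/Q)=\gamma_\Lambda\,\rr(R),$$
and (a) follows from assertion (1).

Assume (a), and let $Q=(x_1,\ldots,x_d)$ be any minimal reduction of $\m$. Then $\delta_\Lambda(R/Q)=0$, so $\m^{n+1}\subseteq Q$ by Proposition \ref{equality}. By Proposition \ref{filtration} (3), the Hilbert series of $\gr(R/Q)$ is $\rr(R)\prod_i(t+1/r_i)$. Its constant term is $1$. Therefore $\rr(R)=r_1\cdots r_n$, and the series equals $\prod_i(1+r_it)$. This proves (b). It also shows that $\rr(C_\Lambda)=1$, so $C_\Lambda$ is a canonical module by Fact \ref{fact} (1).

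The initial forms $x_1^*,\ldots,x_d^*$ are a linear system of parameters of $\gr R$. In particular they are linearly independent, so $Q\cap\m^2=Q\m$. Consider the surjection of standard graded $k$-algebras
$$\pi:\gr R/(x_1^*,\ldots,x_d^*)\to\gr(R/Q).$$
Its kernel in degree $q\ge1$ is $(\m^{q+1}+Q\cap\m^q)/(\m^{q+1}+Q\m^{q-1})$, which is zero for $q\le2$. The target of $\pi$ is defined by quadrics by Lemma \ref{quadratic}, so $\pi$ is an isomorphism. Consequently
$$\dim_k\gr R/(x_1^*,\ldots,x_d^*)=\ell(R/Q)=\e(R).$$
Since $\e(R)$ is the multiplicity of $\gr R$, the ring $\gr R$ is Cohen--Macaulay, and its Hilbert series is $\prod_i(1+r_it)/(1-t)^d$. Finally, the source of $\pi$ vanishes in degree $n+1$. Thus $\m^{n+1}=Q\m^n+\m^{n+2}$, and (d) follows from Nakayama's lemma.
\end{proof}

\section{Flat extensions and numerical semigroup rings}

The usual source of independent families is the following construction (cf.\ \cite{C,G}).

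\begin{lem}\label{flat}
Let $R\subseteq S$ be Cohen--Macaulay local rings such that $S$ is a finite free $R$-module. Suppose that $S/\m S$ has type $r\ge2$, and set $W=\Hom_R(S,R)$. If $C_1,\ldots,C_n$ $(n\ge0)$ are independent semidualizing $R$-modules, then
$$S\otimes_RC_1,\ \ldots,\ S\otimes_RC_n,\ W$$
are independent semidualizing $S$-modules, and $W$ is minimally generated by $r$ elements over $S$.
\end{lem}

\begin{proof}
The module $W/\m W\cong\Hom_k(S/\m S,k)$ is the canonical module of $S/\m S$, which gives the last assertion. The partial tensor products of the new family are the modules $S\otimes_RC_I$ and $W\otimes_RC_I\cong\Hom_R(S,C_I)$. The former are semidualizing by Fact \ref{fact} (2). So are the latter, because
\begin{align*}
\RHom_S(W\otimes_RC_I,\Hom_R(S,C_I))&\simeq\RHom_R(W\otimes_RC_I,C_I)\\
&\simeq\Hom_R(W,R)\cong S.
\end{align*}
Let $V$ be $S$ or $W$; both are free over $R$. For disjoint subsets $I$ and $J$ we have
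$$(S\otimes_RC_J)\lot_S(V\otimes_RC_I)\simeq V\otimes_R(C_J\lot_RC_I)\simeq V\otimes_RC_{I\cup J}.$$
This gives the required vanishing of Tor.
\end{proof}

\begin{proof}[Proof of Corollary \ref{tower}]
By Lemma \ref{flat}, the ring $R_n$ has independent semidualizing modules with $r_1,\ldots,r_n$ generators. The type is multiplicative along flat local homomorphisms \cite[Proposition 1.2.16]{BH}, so $\rr(R_n)=\rr(R_0)r_1\cdots r_n$. Now apply the first inequality of Theorem \ref{main} (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} \rm(3)]
Let $H$ be a numerical semigroup with least positive element $c$, and suppose that $c+1\in H$. Let $r\ge2$ and $m=r+1$. We put $w_i=mc+i$ for $1\le i\le r$ and
$$H'=mH\cup\bigcup_{i=1}^r(w_i+mH).$$
For $1\le i,j\le r$ we have
$$w_i+w_j=\begin{cases}
w_{i+j}+mc&\text{if } i+j<m,\\
m(2c+1)&\text{if } i+j=m,\\
w_{i+j-m}+m(c+1)&\text{if } i+j>m.
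\end{cases}$$
Since $c$, $c+1$, and $2c+1$ are positive elements of $H$, the set $H'$ is a numerical semigroup. The ring $k[[H']]$ is free over $k[[mH]]\cong k[[H]]$ with basis $1,t^{w_1},\ldots,t^{w_r}$. The same formulas show that the maximal ideal of the closed fiber has square zero, so the fiber has type $r$. The least positive element of $H'$ is $mc$, and $mc+1\in H'$. Hence the construction can be repeated.

Start with $H=\mathbb N$ and use $r=r_1,\ldots,r_n$ in turn. The resulting semigroup ring has multiplicity $\prod_i(r_i+1)$. By Lemma \ref{flat} it has independent semidualizing modules with $r_1,\ldots,r_n$ generators.
\end{proof}

\begin{ex}
Take $r_i=2$ for all $i$. The first three semigroups in the above construction are
$$\langle3,4,5\rangle,\qquad\langle9,10,11,12,15\rangle,\qquad\langle27,28,29,30,33,36,45\rangle.$$
The second one occurs in \cite[Example 7.3]{GTTT}. The ring of the third has type $8$, and its associated graded ring is Cohen--Macaulay with Hilbert series $(1+2t)^3/(1-t)$.
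\end{ex}

We finally note that a tensor factorization of $\K_R$ does not by itself imply the bound.

\begin{ex}
Let $r,s\ge2$. Let $R=k\oplus\Hom_k(k^r,k^s)$ act on $M=k^r\oplus k^s$, with $k$ acting by scalars and the second summand mapping $k^r$ to $k^s$ and killing $k^s$. Then $R$ is an Artinian local ring with $\m^2=0$, and $\Hom_R(M,M)=R$. By duality $M\otimes_RM^\vee\cong\K_R$, where $\mu(M)=r$ and $\mu(M^\vee)=s$. However, $\e(R)=rs+1<(r+1)(s+1)$.
\end{ex}

\end{document}
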